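# Edge Layers in Thin Superconductors of General Shape: Linear and Nonlinear Response to a Perpendicular Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** The short-time response of a thin film with the current–voltage law $E\propto J^n$, $n\ge1$, is determined for any waveform of the applied perpendicular field. The film may be convex, smooth, or polygonal. We prove that the current is described by the ideal screening current together with a single edge profile, whose width varies along the edge. For $n>1$ the leading correction to the moment and the dissipated energy depend on the shape through one edge integral, and after a jump in the field the moment relaxes as $t^{2/(n+1)}$. The exception is a notch sharper than a critical angle, which produces a different exponent. For Ohmic and London films both the logarithmic term in the moment and the term following it are obtained. For the strip and the disk the constants under the logarithm are $8e^{\gamma-1}$ and $2e^{\gamma}$, which resolves the disagreement between Dorsey's asymptotic analysis and Brandt's numerical results.

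## I. INTRODUCTION

A thin film screens a rapidly applied perpendicular field with a current that would diverge at the edge if the screening were perfect. The layer in which this divergence is rounded off controls the initial relaxation and the high-frequency loss. Brandt studied this layer numerically in Ohmic strips and disks [1]. Dorsey [2], following a remark of Larkin and Ovchinnikov [3], solved the linear edge problem by the Wiener–Hopf method and matched it to the interior. His construction is formal and is restricted to linear strips and disks. Its magnetic moment disagrees with Brandt's. He left this discrepancy open, along with the nonlinear response and currents that vary along the edge.

For linear films, the most recent results are Prozorov's numerical constants for the strip and the disk and his fitted formulas for rectangles [4]. He also describes the logarithmic form of the moment for a general shape [5]. Nonlinear films of general shape have been treated numerically [6,7], and existence of solutions is known [7]. Exact solutions are available for the critical state in strips and disks [8] and for an exponential creep law [9]. Similarity solutions are available for slabs and for infinite films [10]. We know of no asymptotic solution for a power-law film of general shape.

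Here we construct one and prove that it is correct. The physical picture is that of the small creep zone at a crack tip [11], with the amplitude of the ideal edge current in the role of the stress intensity factor. The proof measures the residual of a trial solution in the magnetic energy norm, in the manner of the corrector theorems of homogenization [12]. It needs no explicit solution of either the outer or the inner problem.

Table I lists the results. Section II sets up the equation of motion, and Sec. III constructs and justifies the uniform solution. The magnetization is calculated in Sec. IV, notches are treated in Sec. V, and Sec. VI is a summary. Two supporting calculations are placed in the appendices.

**TABLE I.** Primary results. The ideal stream function behaves as $g_0\simeq\psi(s)\sqrt d$ at distance $d$ from the edge point $s$. We write $Q=\oint\psi^{4n/(n+1)}ds$ and $I(t)=\int_{d>t}|\nabla g_0|^2$. The deficit $D$ is the ideal moment minus the actual moment, and $\nu$ is the smallest corner exponent. All rows but the last hold for convex films, $C^{1,1}$ films, and polygons with $\nu>(n-1)/4n$.

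| Quantity | Result |
|---|---|
| Uniform solution, any $n\ge1$ and any waveform | Eq. (3.13) |
| Local width of the edge layer | $(t\psi^{n-1})^{2/(n+1)}$ |
| Field jump, $n>1$ | $D\sim C_nQ\,t^{2/(n+1)}$, with $C_n$ independent of shape |
| Field jump, $n=1$ | $D=t\,[I(t)+\tfrac12Q\ln 2e+o(1)]$ |
| London film and Ohmic ac response | Eq. (4.6) |
| Polygon with $\nu<(n-1)/4n$ | $D\asymp t^{(2\nu+1)/[n-(n-1)\nu]}$ |

## II. THE EQUATION OF MOTION

The film occupies a bounded, simply connected Lipschitz domain $\Omega$ in the plane. The sheet current is the rotated gradient of a stream function $g$, which vanishes outside $\Omega$. We normalize $g$ so that the perpendicular field in the plane is $H(t)-\Lambda g$, where

$$\Lambda g(x)=(-\Delta)^{1/2}g(x)=\frac1{2\pi}(P)\!\int\frac{g(x)-g(y)}{|x-y|^3}\,dy .\tag{2.1}$$

Put $\mathsf E(j)=|j|^{n-1}j$. With a suitable unit of time, Faraday's law is [6,7]

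$$\partial_t(\Lambda g-H)=\nabla\cdot\mathsf E(\nabla g)\quad\text{in }\Omega .\tag{2.2}$$

The magnetic moment is proportional to $\int g$. For $n=1$, a Laplace transform with variable $1/\epsilon$ gives, per unit field,

$$(\Lambda-\epsilon\Delta)g_\epsilon=1 .\tag{2.3}$$

On the strip $|x|<1$ this is the equation studied in Ref. [2], with $f=g_\epsilon'$. A positive $\epsilon$ is the Pearl length of a London film, and $\epsilon=1/i\omega$ gives the Ohmic ac response. Everything below also applies to the strip, with functions independent of the long coordinate and integrals taken per unit length.

Throughout,
$$p=n+1,\qquad p'=\frac{p}{p-1},\qquad q=\frac{4n}{n+1}.$$
The letters $c,C$ denote positive constants independent of the small parameter, and $\asymp$ means that a ratio lies between two such constants.

Let $V$ be the completion of $C_c^\infty(\Omega)$ for the magnetic inner product $(u,v)=\int u\Lambda v$, with norm $\|u\|$. The ideal screening state $g_0\in V$ is defined by $\Lambda g_0=1$ in $\Omega$, so that $(g_0,v)=\int v$.

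We apply the field $H=h(\tau)$, where $\tau=t/T$ and $h$ is any $C^1$ function on a finite interval $[0,\tau_1]$. A nonzero $h(0)$ represents an initial jump. The small parameter is $T$. Writing $w=g-hg_0$, and using a dot for $\partial_\tau$, we have

$$(\dot w,v)+T\!\int\mathsf E(\nabla g)\cdot\nabla v=0,\qquad w(0)=0,\tag{2.4}$$

for all $v\in W_0^{1,p}(\Omega)$. Since $[\mathsf E(a)-\mathsf E(b)]\cdot(a-b)\ge c|a-b|^p$, the theory of monotone evolution equations [13] gives a unique solution $g\in C(V)\cap L^p(W_0^{1,p})$. The deficit is

$$D=h\!\int g_0-\int g=-(w,g_0).\tag{2.5}$$

Let $d(x)$ be the distance to the edge. It is convenient to use its smooth substitute
$$\delta(x)=2\Big/\!\int_{\mathbb R^2\setminus\Omega}|x-y|^{-3}dy ,$$
whose reciprocal is essentially Brandt's edge function [6]. It satisfies $\delta\asymp d$ and $|\nabla^k\delta|\le C_kd^{1-k}$, and it equals $d$ for a half plane. For $u\in V$ and $u\in W_0^{1,p}$ respectively,

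$$\frac1\pi\int\frac{u^2}\delta\le\|u\|^2\le C\!\int\Big(\frac{u^2}\delta+\delta|\nabla u|^2\Big),\qquad \int\frac{|u|^p}{\delta^p}\le C\!\int|\nabla u|^p .\tag{2.6}$$

The last of these is Hardy's inequality [14]. The first two follow from $4\pi\|u\|^2=\iint[u(x)-u(y)]^2|x-y|^{-3}$. For the lower bound, keep only pairs with one point outside the film. For the upper bound, use the gradient when $|x-y|<d(x)/2$, and use $2u(x)^2+2u(y)^2$ otherwise. Cutting off near the edge shows that a function with a finite upper bound belongs to $V$.

Fields will be measured by $[B]^2=\int_\Omega\delta B^2$. By Eq. (2.6), $|\int Bv|\le\sqrt\pi\,[B]\,\|v\|$.

## III. ASYMPTOTIC ANALYSIS FOR SMALL $T$

### A. Outer solution

In any disk $|x|<\rho$ contained in the film, the Poisson formula for $\Lambda$ reads [15]

$$g_0(x)=\sqrt{\rho^2-|x|^2}\left[\frac2\pi+\frac1{\pi^2}\int_{|y|>\rho}\frac{g_0(y)\,dy}{\sqrt{|y|^2-\rho^2}\;|x-y|^2}\right].\tag{3.1}$$

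Since $g_0\ge0$, this gives Harnack's inequality and the bounds

$$g_0\ge 2d/\pi,\qquad|\nabla^kg_0|\le C_k\,g_0/d^k .\tag{3.2}$$

Define the edge amplitude $\psi=g_0/\sqrt\delta$. Let $\psi^*(s)$ be its supremum over the nontangential region $|x-s|\le Kd(x)$, for a fixed large $K$. In Secs. III and IV we assume the following.

**Condition (E).** *At almost every edge point $s$, $\psi$ has a finite, positive nontangential limit $\psi(s)$, and $\oint(\psi^*)^q\,ds<\infty$.*

Appendix A proves (E) for all convex films, all $C^{1,1}$ films, and all polygons with $\nu>(n-1)/4n$. For $n=1$ this includes every polygon. We set $Q=\oint\psi^q\,ds$.

### B. Inner solution

Let $\Lambda_1$ be the one-dimensional version of $\Lambda$, acting on functions that vanish for $\xi<0$. With a prime denoting $\partial_\xi$, the inner problem is

$$\Lambda_1\dot W=\mathsf E(G')'\quad(\xi>0),\qquad G=h(\tau)\sqrt\xi+W,\qquad W|_{\tau=0}=0 .\tag{3.3}$$

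It contains no information about the film.

Let $X$ be the completion of $C_c^\infty(0,\infty)$ for $(u,v)_X=\int u\Lambda_1v$. The formula $\Lambda_1\xi^a=a\cot(\pi a)\,\xi^{a-1}$ shows that, in the variable $\ln\xi$, the operator $\xi\Lambda_1$ is the Fourier multiplier $k\coth\pi k$. In that variable $X$ is therefore $H^{1/2}(\mathbb R)$.

Let $Y=\{u\in X:u'\in L^p\}$, with norm $\|u\|_X+\|u'\|_p$. Test functions are dense in $Y$: cut off at zero and at infinity, using Hardy's inequality, and then mollify.

Split $\sqrt\xi=\sigma+\zeta$, where $\sigma$ is smooth, vanishes for $\xi\le1$, and equals $\sqrt\xi$ for $\xi\ge2$. Put $G=h\sigma+U$, so that $W=U-h\zeta$. The precise meaning of Eq. (3.3) is that $U(0)=h(0)\zeta$ and, for all $v\in Y$,

$$(\dot U,v)_X+\int[\mathsf E(h\sigma'+U')-\mathsf E(h\sigma')]\,v'=\dot h\,(\zeta,v)_X+\int\mathsf E(h\sigma')'\,v .\tag{3.4}$$

The right side is bounded on $X$. The second term on the left defines a continuous monotone map $Y\to Y^*$ with growth of order $p-1$; it is linear if $p=2$, and $\sigma'\in L^p$ if $p>2$. Its value at $v=U$ is at least $c\|U'\|_p^p$. Hence [13] there is a unique solution with $U\in L^p(Y)$ and $\dot U\in L^{p'}(Y^*)$. This class of functions embeds in $C(X)$, and polynomials in $\tau$ are dense in it.

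Call $\tilde G=h\sigma+\tilde U$ a *smooth profile* if $\tilde U$ is a polynomial in $\tau$ with coefficients in $C_c^\infty(0,\infty)$. Write $\tilde W=\tilde U-h\zeta$, and define the residual and its norm by

$$R=\Lambda_1\partial_\tau\tilde W-\mathsf E(\tilde G')',\qquad\|R\|_*=\sup_{\|v\|_Y\le1}\int Rv .$$

By density and continuity there are smooth profiles $\tilde G_j$ with

$$\sup_\tau\|\tilde G_j-G\|_X\to0,\qquad\iint|\tilde G_j'-G'|^p\to0,\qquad\int\|R_j\|_*^{p'}d\tau\to0 .\tag{3.5}$$

### C. Asymptotic matching

The width of the layer and the inner variable are

$$\lambda(x)=\ell\,\psi(x)^{q-2},\qquad\ell=T^{2/p},\qquad\xi(x)=\delta(x)/\lambda(x).\tag{3.6}$$

This choice makes $T\psi^{p-2}=\lambda^{p/2}$. By Eq. (3.2), $\xi^{p/2}\le C\delta/T$, so $\xi$ vanishes at the edge. An inner stream function $Z$ and an inner field $B$ are carried onto the film by

$$Z^\sharp=\psi\lambda^{1/2}Z(\xi)=g_0\,\frac{Z(\xi)}{\sqrt\xi},\qquad B^\flat=\psi\lambda^{-1/2}B(\xi).\tag{3.7}$$

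In particular $(\sqrt\xi)^\sharp=g_0$.

Almost every edge point $s$ has an inward normal $N$ and a limit $\psi(s)$. At such a point put $x=s+\lambda(s)y$. As $T\to0$,

$$\psi(x)\to\psi(s),\qquad\delta(x)/\lambda(s)\to y\cdot N,\qquad\xi(x)\to y\cdot N,\tag{3.8}$$

locally uniformly in the half plane $y\cdot N>0$. All $y$-derivatives converge too, by Eq. (3.2) and the Arzelà–Ascoli theorem. The matching rests on three rules.

**Rule 1 (integration across the layer).** *Suppose $|f_T|\le C\psi^2(1+\xi)^{-\beta}$ with $\beta>1$. Suppose also that, for almost every $s$, $f_T(s+\lambda(s)y)\to\psi(s)^2f(y\cdot N)$, apart from finitely many values of $y\cdot N$. Then*
$$\ell^{-1}\!\int_\Omega f_T\to Q\int_0^\infty f\,d\xi .$$

The interior of the film contributes $O(\ell^\beta)$ to the integral. Cover the edge by patches in which it is a Lipschitz graph with vertical direction $e$, and use a partition of unity. In a patch put $x=s+\ell ue$. Then $dx=\ell\,(e\cdot N)\,ds\,du$, $\delta\asymp\ell u$, and $\psi(x)\le\psi^*(s)$. The bound on $f_T$ increases with $\psi$, so

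$$|f_T|\le C(\psi^*)^2\,[1+cu\,(\psi^*)^{2-q}]^{-\beta}.$$

The $u$-integral of this majorant is $C(\psi^*)^q$, which is integrable by (E). Dominated convergence proves the rule.

**Rule 2 (locality of the self-field).** *If $Z$ is a linear combination of $\zeta$ and test functions, then*

$$[\Lambda Z^\sharp-(\Lambda_1Z)^\flat]^2=o(\ell).\tag{3.9}$$

Put $z=Z^\sharp$. It obeys $|\nabla^kz|\le C_kg_0/\delta^k$ and vanishes for large $\xi$. For $K\ge2$ let

$$S_K(x)=\{y\in\Omega:\ |x-y|<Kd(x),\ d(y)>d(x)/K\}.$$

Let $\Lambda^Kz(x)$ be the value at $x$ of $\Lambda$ applied to $z$ cut off to $S_K(x)$. The difference $\Lambda^Kz-\Lambda z$ is the integral of $z(y)/(2\pi|x-y|^3)$ over $\Omega\setminus S_K(x)$.

On that set $|x-y|\ge d(x)/2$, and hence $|x-y|\ge d(y)/3$. The part of a disk of radius $\rho\ge\eta$ lying within $\eta$ of a Lipschitz edge has area at most $C\rho\eta$. Summing over dyadic $\rho$ gives
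$$\int_{\Omega\setminus S_K(x)}|x-y|^{-3}dy\le \frac{C}{Kd(x)} .$$
The Schwarz inequality now yields

$$[\Lambda z-\Lambda^Kz]^2\le\frac CK\int z(y)^2\!\!\int_{|x-y|\ge d(y)/3}\!\frac{dx\,dy}{|x-y|^3}\le\frac CK\int\frac{z^2}\delta\le\frac{C\ell}K .$$

The same calculation on a half plane, per unit length, gives $\int\xi\,|\Lambda_1Z-\Lambda_1^KZ|^2\le C/K$.

On $S_K(x)$, Harnack's inequality makes $g_0$, $\delta$ and $\xi$ comparable to their values at $x$. Thus $\delta|\Lambda^Kz|^2\le C_K\psi^2$, and this quantity vanishes for large $\xi$. Also $\xi(\Lambda_1Z)^2\le C(1+\xi)^{-3}$. Equation (3.8) and Rule 1 therefore give

$$\ell^{-1}[\Lambda^Kz-(\Lambda_1Z)^\flat]^2\to Q\int\xi\,|\Lambda_1^KZ-\Lambda_1Z|^2\le C/K .$$

Letting $K\to\infty$ proves Eq. (3.9). Together with Rule 1, it shows that for two such functions

$$\ell^{-1}(Z_1^\sharp,Z_2^\sharp)\to Q\,(Z_1,Z_2)_X .\tag{3.10}$$

For the last rule, introduce the scaled norm $|||v|||=\ell^{-1/2}\|v\|+(T/\ell)^{1/p}\|\nabla v\|_p$.

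**Rule 3 (transfer of residuals).** *If $R$ is continuous and $\xi R^2\le C(1+\xi)^{-2}$, then*

$$\limsup_{T\to0}\ \sup_{|||v|||\le1}\ell^{-1}\!\int R^\flat v\le C_0\|R\|_* ,\tag{3.11}$$

*where $C_0$ does not depend on $R$.*

Consider decompositions $R=R_0+\Lambda_1Z+F'$ with test functions $Z$ and $F$. Let $\mathcal N(R)$ be the infimum of $\|\sqrt\xi R_0\|_2+\|Z\|_X+\|F\|_{p'}$. This is a continuous seminorm on $L^2(\xi\,d\xi)$.

By the Hahn–Banach theorem, $\mathcal N(R)=\int Ru$ for some $u\in L^2(d\xi/\xi)$ such that
$$\Big|\int u\Lambda_1Z\Big|\le\|Z\|_X,\qquad\Big|\int uF'\Big|\le\|F\|_{p'}$$
for all test functions. The first inequality and the multiplier description of $X$ give $\|u\|_X\le1$. The second gives $\|u'\|_p\le1$. Hence $\mathcal N(R)\le2\|R\|_*$.

It remains to estimate the three pieces of a decomposition when $|||v|||\le1$. Rule 1 gives
$$\ell^{-1}\!\int R_0^\flat v\le(\pi Q)^{1/2}\|\sqrt\xi R_0\|_2+o(1).$$
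Equations (3.9) and (3.10) give
$$\ell^{-1}\!\int(\Lambda_1Z)^\flat v\le Q^{1/2}\|Z\|_X+o(1).$$
For the third piece put $\mathbf F=F^\sharp\nabla\delta$. Rule 1 gives $[\nabla\cdot\mathbf F-(F')^\flat]^2=o(\ell)$ and $T\int|\mathbf F/T|^{p'}=\ell Q\|F\|_{p'}^{p'}+o(\ell)$. Integration by parts and Hölder's inequality then give
$$\ell^{-1}\!\int(F')^\flat v\le Q^{1/p'}\|F\|_{p'}+o(1).$$
Adding these estimates and taking the infimum proves Eq. (3.11).

### D. Uniform solution

For a smooth profile, $\tilde G^\sharp=hg_0+\tilde W^\sharp$ is smooth and compactly supported in the film. Its residual in Eq. (2.4) is

$$r=\Lambda\partial_\tau\tilde W^\sharp-T\,\nabla\cdot\mathsf E(\nabla\tilde G^\sharp).$$

The square of the second term, multiplied by $\delta$, is at most $C\psi^2(1+\xi)^{-p}$. Equation (3.8) and Rule 1 give

$$[T\,\nabla\cdot\mathsf E(\nabla\tilde G^\sharp)-(\mathsf E(\tilde G')')^\flat]^2=o(\ell).\tag{3.12}$$

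With Rule 2 it follows that $[r-R^\flat]^2=o(\ell)$, and that $[r]^2\le C\ell$ uniformly in $\tau$. The quantity
$$\varrho(\tau)=\sup_{|||v|||\le1}\ell^{-1}\!\int rv$$
is therefore uniformly bounded. By Rule 3, $\limsup\varrho\le C_0\|R\|_*$.

Subtract the equations for $g$ and $\tilde G^\sharp$, and test with the error $u=g-\tilde G^\sharp$. With $a=\ell^{-1/2}\|u\|$ and $b=(T/\ell)^{1/p}\|\nabla u\|_p$, monotonicity gives
$$a\dot a+cb^p\le\varrho\,(a+b).$$
Now integrate in $\tau$ and apply Young's inequality. Using Eq. (3.10) for $a(0)$, we obtain

$$\limsup_{T\to0}\Big(\sup_\tau a^2+\int b^pd\tau\Big)\le C\Big[\|\tilde W(0)\|_X^2+\Big(\int\|R\|_*d\tau\Big)^2+\int\|R\|_*^{p'}d\tau\Big].$$

The constant is independent of the profile, and the right side tends to zero along the sequence (3.5).

For an arbitrary smooth profile write $g-\tilde G^\sharp=(g-\tilde G_j^\sharp)+(\tilde G_j-\tilde G)^\sharp$. The norms of the last term are given by Eq. (3.10) and Rule 1. Letting $T\to0$ and then $j\to\infty$ gives the central result.

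**Under condition (E), for every $n\ge1$, every waveform $h$, and every smooth profile $\tilde G$,**

$$\boxed{\begin{aligned}\lim_{T\to0}\ \ell^{-1}\,\|g-\tilde G^\sharp\|^2&=Q\,\|G-\tilde G\|_X^2\qquad\text{for each }\tau,\\ \lim_{T\to0}\ \ell^{-1}T\iint|\nabla(g-\tilde G^\sharp)|^p\,dx\,d\tau&=Q\iint|G'-\tilde G'|^p\,d\xi\,d\tau .\end{aligned}}\tag{3.13}$$

The scaled error on the film is thus $Q$ times the error on the half line, and the latter can be made arbitrarily small. In this sense

$$g\simeq g_0(x)\,\frac{G(\xi(x),\tau)}{\sqrt{\xi(x)}}\tag{3.14}$$

over the whole film, corners included. The smoothing is needed only because $G$ is a weak solution. Within the layer the current runs parallel to the edge and equals $\psi\lambda^{-1/2}G'$ to leading order.

## IV. DYNAMICS OF THE MAGNETIZATION

The deficit cannot be found by integrating Eq. (3.14), because an error that is $o(\ell^{1/2})$ in norm may change $\int g$ by more than $\ell$. Reference [2] obtains the moment by integrating the leading-order current, and so meets the same difficulty. We avoid it by writing $g_0=\zeta^\sharp+\sigma^\sharp$ and using $\sigma^\sharp$ as a test function in Eq. (2.4). This gives the exact identity

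$$D=-(w,\zeta^\sharp)+T\int_0^\tau\!\!\int\mathsf E(\nabla g)\cdot\nabla\sigma^\sharp .\tag{4.1}$$

By Eqs. (3.10) and (3.13), the first term is $-\ell Q\,(W,\zeta)_X+o(\ell)$.

### A. Nonlinear conductor

Let $n>1$. Then $T|\nabla\sigma^\sharp|^p\le C\psi^2(1+\xi)^{-p/2}$ with $p/2>1$, and the same bound holds for $\tilde G_j^\sharp$. By Hölder's inequality and Eq. (3.13), we may replace $g$ by $\tilde G_j^\sharp$ in Eq. (4.1), apply Rule 1, and let $j\to\infty$. The dissipated energy is handled identically. We find

$$\begin{aligned}T^{-2/(n+1)}D&\to Q\Big[-(W,\zeta)_X+\int_0^\tau\!\!\int\mathsf E(G')\,\sigma'\Big],\\ T^{-2/(n+1)}\int_0^{T\tau}\!\!dt\int|\nabla g|^p&\to Q\int_0^\tau\!\!\int|G'|^p .\end{aligned}\tag{4.2}$$

The shape enters only through $Q$, and the waveform only through the factor multiplying it.

For a jump, take $h=1$ and $T=t$. Then

$$D(t)=C_nQ\,t^{2/(n+1)}\,[1+o(1)],\tag{4.3}$$

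where $C_n$ is the bracket in Eq. (4.2) at $\tau=1$. It is positive by Eq. (5.2) below. Uniqueness and scaling give $G(\xi,\tau)=\tau^{1/p}G(\xi/\tau^{2/p},1)$. The flux therefore advances as $t^{2/(n+1)}$, which is ballistic only for $n=1$.

A field of amplitude $H_0$ is reduced to unit amplitude by replacing $T$ with $TH_0^{n-1}$ [16]. Equation (4.2) thus also describes weak fields. The energy lost in a fixed number of cycles, starting from the virgin state, is asymptotically proportional to $Q\,H_0^{4n/(n+1)}\omega^{-2/(n+1)}$.

### B. Ohmic conductor: a jump in the field

Let $n=1$ and $h=1$, so that $\ell=\lambda=T$. In Eq. (4.1) write

$$\int\nabla g\cdot\nabla\sigma^\sharp=\int|\nabla\sigma^\sharp|^2-\int(g-\sigma^\sharp)\,\Delta\sigma^\sharp .$$

Equations (3.12) and (3.13) show that the last integral tends to $Q\int U\sigma''$. Rule 1 applies to the difference between the first integral on the right and $I(T)=\int_{d>T}|\nabla g_0|^2$. Hence

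$$D(T\tau)=T\,[\tau I(T)+Q\mu(\tau)+o(1)],$$

where, with $\theta$ the step function,

$$\mu(\tau)=-(W,\zeta)_X-\int_0^\tau\!\!\int U\sigma''+\tau\int_0^\infty\Big[\sigma'^2-\frac{\theta(\xi-1)}{4\xi}\Big]d\xi .\tag{4.4}$$

Rule 1 also gives $I(T\tau)-I(T)\to-\frac14Q\ln\tau$, so that $I(t)\sim\frac14Q\ln(1/t)$. Comparing the expansions based on $T$ and on $T\tau$ forces $\mu(\tau)=\tau[\mu(1)-\frac14\ln\tau]$.

Appendix B shows that $\int_0^\infty e^{-\tau}\mu\,d\tau=\frac14(1+\gamma+\ln4)$, where $\gamma$ is Euler's constant. Since $\int_0^\infty e^{-\tau}\tau\ln\tau\,d\tau=1-\gamma$, we obtain

$$D(t)=t\,\big[I(t)+\tfrac12Q\ln 2e+o(1)\big].\tag{4.5}$$

### C. London film and Ohmic ac response

Let $D_\epsilon=\int(g_0-g_\epsilon)$. For $\epsilon>0$ this equals $\int_0^\infty e^{-\tau}D(\epsilon\tau)\,d\tau$. Both $D(t)/t-I(t)$ and $I(t)-I(2t)$ are bounded for all $t>0$. We may therefore average Eq. (4.5) by dominated convergence. The result is the case $\arg\epsilon=0$ of

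$$D_\epsilon=\epsilon\,\Big[I(|\epsilon|)+\tfrac14Q\,(1+\gamma+\ln4-i\arg\epsilon)+o(1)\Big].\tag{4.6}$$

To reach complex $\epsilon$, use the spectral representation $D_\epsilon=\int\epsilon\alpha\,(1+\epsilon\alpha)^{-1}d\varpi(\alpha)$, where $\varpi$ is a positive measure on $\alpha>0$. For $r>0$ the function

$$\Phi_r(z)=\frac{D_{rz}}{rz}-\frac{D_r}r=(1-z)\int\frac{r\alpha^2\,d\varpi}{(1+r\alpha z)(1+r\alpha)}$$

is bounded by $C|\Phi_r(2)|$ on compact subsets of the plane cut along the negative axis. As $r\to0$ it tends to $-\frac14Q\ln z$ for $z>0$. Vitali's theorem extends this limit to the cut plane. Thus Eq. (4.6) holds uniformly for $|\arg\epsilon|\le\pi-\eta$, for any $\eta>0$.

For the strip,
$$g_0=\sqrt{1-x^2},\qquad\int g_0=\frac\pi2,\qquad Q=4,\qquad I(t)=\ln\frac2t-2+o(1).$$
For the unit disk,
$$g_0=\frac2\pi\sqrt{1-|x|^2},\qquad\int g_0=\frac43,\qquad Q=\frac{16}\pi,\qquad I(t)=\frac4\pi\Big[\ln\frac1{2t}-1\Big]+o(1).$$
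The normalized moments $m=1-D/\!\int g_0$ are therefore

$$m_{\rm strip}=1-\frac{2\epsilon}\pi\ln\frac{8e^{\gamma-1}}\epsilon+o(\epsilon),\qquad m_{\rm disk}=1-\frac{3\epsilon}\pi\ln\frac{2e^\gamma}\epsilon+o(\epsilon).\tag{4.7}$$

After a jump they are $1-(2t/\pi)\ln(8/t)$ and $1-(3t/\pi)\ln(2e/t)$, up to $o(t)$. Table II compares Eq. (4.7) with earlier work. It confirms the numerical prefactors and corrects both constants of Ref. [2]. A logarithm of the same Wiener–Hopf origin is known for the capacitance of a partially reactive disk [17].

**TABLE II.** The constants $(A,B)$ in $1-m\simeq A\epsilon\ln(B/\epsilon)$. Brandt's values are those quoted in Ref. [2], converted to the present units.

| | Strip | Disk |
|---|---|---|
| Formal matching [2] | $6/\pi^2$, 2.69 | $2\sqrt2/\pi$, 1.35 |
| Numerical [1] | $2/\pi$, 5.16 | $3/\pi$, 3.60 |
| Numerical [4] | $2/\pi$, 5.24 | $3/\pi$, 3.571 |
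| Eq. (4.7) | $2/\pi$, $8e^{\gamma-1}=5.242$ | $3/\pi$, $2e^\gamma=3.562$ |

## V. EXTENSION TO SHARP NOTCHES

We now drop condition (E) and consider a unit jump in the field. Testing the equation of motion with $g$ gives

$$D(t)=\tfrac12\|w(t)\|^2+\int_0^t\!\!\int|\nabla g|^p .\tag{5.1}$$

The evolution is a gradient flow of $\frac1p\int|\nabla g|^p$, so this integral does not increase [13]. Equation (2.6) then gives
$$D\ge c\int\Big(\frac{w^2}{\delta}+\frac{t|g|^p}{\delta^p}\Big).$$
At each point, either $|w|$ or $|g|$ is at least $g_0/2$.

For a bound in the other direction, set $T=t$ and test with $g-\sigma^\sharp$. Convexity gives

$$\tfrac12\|g(t)-\sigma^\sharp\|^2+\frac1p\int_0^t\!\!\int|\nabla g|^p\le\tfrac12\|\zeta^\sharp\|^2+\frac tp\int|\nabla\sigma^\sharp|^p .$$

By Eqs. (2.6) and (3.2), the right side is at most $C\int\psi^2\min(1,\xi^{-p/2})$. Also $w=(g-\sigma^\sharp)-\zeta^\sharp$, and $\psi^2\xi^{-p/2}=tg_0^p/\delta^p$. The two bounds agree, so that **for every Lipschitz film and every $n\ge1$,**

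$$D(t)\asymp\int_\Omega\min\Big(\frac{g_0^2}d,\ \frac{t\,g_0^p}{d^p}\Big)\,dx .\tag{5.2}$$

Consider a polygon and $n>1$. At distance $r$ from a vertex with exponent $\nu$, Appendix A gives $\psi\asymp r^{\nu-1/2}$. Only reentrant vertices, for which $\nu<1/2$, can contribute more than $O(t^{2/p})$.

Near such a vertex, integrating Eq. (5.2) across the layer leaves $\int\psi^2\min(r,\lambda)\,dr$. The width $\lambda$ equals $r$ at $r_*\asymp t^{1/[n-(n-1)\nu]}$. The vertex therefore contributes an amount comparable to

$$r_*^{2\nu+1}+t^{2/p}\int_{r_*}^1r^{q(\nu-1/2)}\,dr .$$

Let $\nu$ now be the smallest exponent of the polygon, and put $\nu_c=\frac12-\frac1q=(n-1)/4n$. As $t\to0$,

$$D(t)\asymp\begin{cases}t^{2/(n+1)},&\nu>\nu_c,\\ t^{2/(n+1)}\ln(1/t),&\nu=\nu_c,\\ t^{(2\nu+1)/[n-(n-1)\nu]},&\nu<\nu_c .\end{cases}\tag{5.3}$$

The restriction on polygons in Eq. (4.3) is thus sharp. The exponent $\nu$ tends to zero as a notch closes [19], so for each $n>1$ a sufficiently sharp notch dominates the initial relaxation. A right-angled notch has the known numerical value $\nu\approx0.2966$ [19]. This exceeds $1/4$, so such a notch does not dominate for any $n$.

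## VI. DISCUSSION AND SUMMARY

The matched solution for linear strips and disks is one case of a general reduction. Under condition (E), the short-time problem on a two-dimensional film separates into rescaled copies of a single half-line problem. The ideal screening current fixes the local width of the layer and, for $n>1$, the one shape factor $Q$. Since no symmetry along the edge was assumed, Eq. (3.13) also shows that the entering front does not break into fingers at leading order. For linear films the analysis yields the first two terms of the deficit, corners included.

Several things remain undetermined. We have no rate for the limits in Eq. (3.13). For $n>1$ the constant $C_n$ is defined by the half-line problem and has not been found in closed form. In the last two cases of Eq. (5.3) we have the order of magnitude but not the amplitude. The square estimates of Ref. [20] suggest that (E) may hold for all Lipschitz films when $n=1$, but we have not shown this. Finally, the sheet model requires a layer wider than the film thickness, and it omits heating and any field dependence of the current–voltage law.

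## APPENDIX A: FILMS SATISFYING CONDITION (E)

The Kelvin transform of the disk solution is $u=|x|^{-2}(|x|^2-1)_+^{1/2}$. It obeys $\Lambda u=\frac\pi2|x|^{-3}$ for $|x|>1$. By the comparison principle, if a disk $B'$ lies outside the film, then

$$g_0\le C\operatorname{dist}(x,B')^{1/2},\tag{A1}$$

with $C$ depending only on the radius of $B'$ and the diameter of the film. Convex and $C^{1,1}$ films have exterior tangent disks of uniform radius, so for them $\psi$ is bounded.

Suppose that $s$ has both an exterior tangent disk $B'$ and an interior tangent disk $B$. Apply Eq. (3.1) in $B$. For nontangential approach, $|x-y|\ge c|s-y|$ whenever $y\notin B$.

At tangential distance $v$ from $s$, the set $\Omega\setminus B$ has width $O(v^2)$. There $g_0=O(|v|)$ by Eq. (A1), and the integral of $(|y|^2-\rho^2)^{-1/2}$ across the width is $O(|v|)$. These two factors compensate $|s-y|^{-2}$. The bracket in Eq. (3.1) therefore has a finite, positive limit by dominated convergence, and so does $\psi$.

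Both disks exist at every point of a $C^{1,1}$ edge and at every point of a polygon other than the vertices. They exist at almost every point of a convex edge, which is twice differentiable almost everywhere.

It remains to bound $\psi$ near a vertex. The corresponding sector carries a positive solution $M$ of $\Lambda M=0$ that vanishes outside the sector and is homogeneous of a degree $\nu\in(0,1)$. The degree decreases as the opening grows, equals $1/2$ for a half plane, and $M\asymp r^{\nu-1/2}d^{1/2}$ [18].

Cut off both $M$ and $g_0$ outside a small disk of radius $\rho$ about the vertex. In the part of the film with $r<\rho/2$, both truncated functions satisfy $\Lambda(\cdot)\asymp1$. For $\rho/2\le r<\rho$ both are comparable to $\sqrt d$, by Eqs. (3.1) and (A1). The comparison principle gives $g_0\asymp M$ near the vertex, that is, $\psi\asymp r^{\nu-1/2}$.

A point $x$ in the nontangential region of $s$ has $r(x)\ge r(s)/(K+1)$. Hence $\psi^*\le C\max(1,r^{\nu-1/2})$. This belongs to $L^q$ when $\nu>(n-1)/4n$.

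## APPENDIX B: THE OHMIC EDGE CONSTANT

Let a bar denote the average $\int_0^\infty e^{-\tau}(\cdot)\,d\tau$. These averages exist because the energy estimate for Eq. (3.4) allows only polynomial growth in $\tau$. For $n=1$ and $h=1$, averaging gives

$$\Lambda_1\bar W=\bar G''\quad(\xi>0),\qquad\bar U\in Y.\tag{B1}$$

The solution is unique, as is seen by testing the homogeneous equation with its own solution. It is the Wiener–Hopf solution of Ref. [2]. We verify this, including membership in $Y$.

For $\operatorname{Re}y>0$ define

$$\kappa(y)=\exp\Big[\frac y\pi\int_0^\infty\frac{\ln(1+k)}{y^2+k^2}\,dk\Big].$$

Then $\kappa(ik)\kappa(-ik)=1+|k|$ and $|\kappa|\asymp(1+|y|)^{1/2}$. For small $y$,
$$\kappa=1+\frac y\pi\Big[\ln\frac1y+1\Big]+o(y).$$
The function $1/\kappa$ continues into $\operatorname{Re}y<0$, $\pm\operatorname{Im}y>0$, as $\kappa(-y)/(1\mp iy)$. With $\rho(r)=\kappa(r)/(1+r^2)$, Cauchy's formula around the negative axis gives

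$$\frac1{\kappa(y)}=\frac1\pi\int_0^\infty\frac{r\rho(r)}{r+y}\,dr,\qquad\frac1{\sqrt y\,\kappa(y)}=\frac1\pi\int_0^\infty\frac{\rho(r)}{\sqrt r\,(r+y)}\,dr .\tag{B2}$$

Define a candidate solution by $\bar G(0)=0$ and

$$\bar G'=J(\xi)=\frac1{2\sqrt\pi}\int_0^\infty e^{-\xi r}\,\frac{\rho(r)}{\sqrt r}\,dr .\tag{B3}$$

By Eq. (B2), the Laplace transform of $\bar G$ is $\frac12\sqrt\pi\,y^{-3/2}/\kappa(y)$.

Subtract $y^{-1/2}$ from the second formula in Eq. (B2) and let $y\to0$. This gives $\int_0^\infty(\rho-1)r^{-3/2}dr=0$, an identity found numerically in Appendix C of Ref. [2]. Consequently

$$\bar W=\bar G-\sqrt\xi=\frac1{2\sqrt\pi}\int_0^\infty e^{-\xi r}\,(1-\rho)\,r^{-3/2}dr .$$

Both $\bar W$ and $\xi\bar W'$ are $O(\sqrt\xi)$ at zero and $O(\xi^{-1/2}\ln\xi)$ at infinity. Since $J$ is bounded, $\bar U\in Y$.

On the axis $y=ik$, the transform of $\Lambda_1\bar W-\bar G''$ is
$$\frac{\sqrt\pi}2\,\frac{(-y)^{1/2}}{y}\,[\kappa(-y)-1].$$
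This is bounded and analytic for $\operatorname{Re}y<0$. The distribution is therefore supported in $\xi\le0$, which verifies Eq. (B1).

Testing Eq. (B1) with $\zeta$, cut off near zero, and removing the cutoff gives $-(\bar W,\zeta)_X=\int J\zeta'$. Insert this in the average of Eq. (4.4) and integrate the $\sigma''$ term by parts. Using Eq. (B3),

$$\bar\mu=\lim_{L\to\infty}\Big[\int_0^L\frac{J\,d\xi}{2\sqrt\xi}-\frac14\ln L\Big]=\frac14\lim_{L\to\infty}\Big[\int_0^\infty\rho(r)\operatorname{erf}\sqrt{Lr}\;\frac{dr}r-\ln L\Big].\tag{B4}$$

The first formula in Eq. (B2), with $\kappa(0)=1$, gives

$$\int_0^\infty\frac{\rho(r)\,dr}{r+y}=\frac\pi y\Big[1-\frac1{\kappa(y)}\Big]=\ln\frac1y+1+o(1).$$

Take $y=1/L$ and subtract this from the last integral in Eq. (B4). Since $\rho$ is bounded and $\rho(0)=1$, the difference tends to

$$\int_0^\infty\Big[\frac{\operatorname{erf}\sqrt u}u-\frac1{1+u}\Big]du=-\frac{\Gamma'(1/2)}{\Gamma(1/2)}=\gamma+\ln4 .$$

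Hence $\bar\mu=\frac14(1+\gamma+\ln4)$.
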